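\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\g}{\mathfrak g}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Symmetric spaces quasi-isometric to convex domains]{Symmetric spaces quasi-isometric to convex domains with respect to the Kobayashi distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an irreducible symmetric space of noncompact type is quasi-isometric to a convex domain of $\C^d$, endowed with the Kobayashi distance, if and only if it is Hermitian. No boundary regularity and no automorphisms of the domain are assumed. We also prove that a Gromov hyperbolic group quasi-isometric to a convex domain of $\C^d$, $d\geq2$, has a boundary of conformal dimension at least $2d$, and that no Teichm\"uller space of complex dimension at least two is quasi-isometric to a bounded convex domain with $C^1$ boundary.
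\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Riemann mapping theorem, the Kobayashi distance turns every proper convex subdomain of $\C$ into the hyperbolic plane. In higher dimension convex domains give many different metric spaces, and their large scale geometry has become a tool for studying holomorphic maps near the boundary.

Most of the work in this direction concerns Gromov hyperbolicity. In \cite{BB} it is established for strongly pseudoconvex domains. In \cite{Z1} it is shown to be equivalent to finite type for smooth bounded convex domains, and in \cite{Z2} it is characterized for all bounded convex domains, with many non-smooth examples. In \cite{BGZ} the Gromov boundary of a convex domain is identified with its Euclidean boundary. In \cite{BGNT}, which is the starting point of this paper, the bounded domains admitting such an identification are characterized by local conditions. These results describe the boundary as a topological space. They do not say \emph{which large scale geometries occur}. For instance, they do not distinguish between the real, complex and quaternionic hyperbolic spaces of real dimension eight, whose boundaries are all spheres of dimension seven.

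For the Hilbert distance, which is the real counterpart of the Kobayashi distance, many classical geometries occur. Among them are the real hyperbolic spaces, the spaces $SL_n(\R)/SO(n)$, and the universal covers of some Gromov--Thurston manifolds \cite{Ka}. In the complex case, Frankel \cite{Fr1} proved that a bounded convex domain which covers a compact complex manifold is a bounded symmetric domain. His theorem starts from a large group of automorphisms, and a quasi-isometry provides none. Our aim is to show that, nevertheless, a coarse form of this rigidity holds. We first fix the terminology.

We write $\X_d$ for the set of convex domains of $\C^d$ which contain no complex affine line. These are exactly the Kobayashi hyperbolic convex domains. For $\Omega\in\X_d$, the Kobayashi distance is $K_\Omega$ and the infinitesimal Kobayashi metric is $k_\Omega$, normalized so that the metric of the upper half-plane is $|d\zeta|/(2\Im\zeta)$. A map $\Phi$ between metric spaces is an \emph{$L$-quasi-isometry} if every point of the target is within distance $L$ of its image and
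\[
L^{-1}\dist(x,y)-L\leq \dist(\Phi(x),\Phi(y))\leq L\dist(x,y)+L
\]
for all $x,y$. Domains always carry their Kobayashi distance. By \cite{Fr2}, the Bergman or the K\"ahler--Einstein distance would give the same statements.

Our main theorem decides the question for all irreducible symmetric spaces.

\begin{theorem}\label{thm-main}
Let $X$ be an irreducible Riemannian symmetric space of noncompact type. The following conditions are equivalent:
\begin{enumerate}
\item $X$ is quasi-isometric to some $\Omega\in\X_d$, for some $d\geq 1$;
\item $X$ is Hermitian.
\end{enumerate}
\end{theorem}

Condition (2) implies (1) by the Harish-Chandra realization, so the content is the converse. In particular, no convex domain is quasi-isometric to a real hyperbolic space of dimension at least three, to a quaternionic hyperbolic space, or to $SL_n(\C)/SU(n)$.

The real hyperbolic case follows from a general bound on Gromov boundaries. If $X$ is a proper geodesic Gromov hyperbolic space, the (Ahlfors regular) \emph{conformal dimension} of its boundary $\partial_GX$ is the infimum of the $Q$ such that some metric quasisymmetrically equivalent to a visual metric is Ahlfors $Q$-regular. The last condition means that, for some Borel measure, balls of radius $r$ up to the diameter have measure comparable to $r^Q$.

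\begin{theorem}\label{thm-conf}
Let $X$ be a proper geodesic Gromov hyperbolic space with cocompact isometry group. If $X$ is quasi-isometric to some $\Omega\in\X_d$, $d\geq2$, then the conformal dimension of $\partial_GX$ is at least $2d$.
\end{theorem}

The bound exceeds the topological dimension by one. It is sharp, since the boundary of the ball has conformal dimension $2d$ by \cite{Pa2}.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item A cocompact lattice in a connected noncompact simple Lie group with finite center is quasi-isometric to a domain in some $\X_d$ if and only if the associated symmetric space is Hermitian.
\item Let $M$ be a closed Riemannian manifold of dimension $n\geq3$ with sectional curvature in $[-b^2,-1]$, where $1\leq b<n/(n-1)$. Then $\pi_1(M)$ is not quasi-isometric to a domain in any $\X_d$.
\end{enumerate}
\end{corollary}

Part (2) applies to the sufficiently pinched manifolds of \cite{GT}.

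Markovic \cite{Ma} proved that the Teichm\"uller space of a closed surface of genus at least two is not biholomorphic to a bounded convex domain. Local versions of this result are the subject of \cite{GS, Loc}. For $C^1$ boundaries the obstruction is already visible at large scale.

\begin{theorem}\label{thm-teich}
The Teichm\"uller space $\mathcal T_{g,p}$, $3g-3+p\geq2$, with the Teichm\"uller distance, is not quasi-isometric to any bounded convex domain with $C^1$ boundary.
\end{theorem}

We do not treat reducible symmetric spaces, and we do not know whether the $C^1$ hypothesis in Theorem~\ref{thm-teich} can be removed. We also leave open whether a convex domain quasi-isometric to an irreducible Hermitian space of higher rank is biholomorphic to it, and whether every finitely generated group quasi-isometric to a convex domain is quasi-isometric to a symmetric domain.

The proofs begin with Frankel's observation that rescaling a convex domain produces a limit invariant under a line of translations. The same observation is used in \cite{GS}. Such a limit is still quasi-isometric to $X$. When $X$ is rigid, the theorems of Pansu \cite{Pa1} and Kleiner--Leeb \cite{KL} turn the translations into unipotent flows. The new point is that these flows remember two features of the complex structure. The first is a sign: the translations which point into the domain after multiplication by $i$ form a convex cone, and the corresponding Killing fields cannot cancel each other. In higher rank this forces $X$ to be Hermitian. The second is an exact height function, which lets us compare growth exponents although quasi-isometries distort distances. This excludes the quaternionic and Cayley spaces. Theorem~\ref{thm-conf} is proved by averaging Lipschitz functions along the translations.

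Section~\ref{S-prel} contains the facts on convex domains. Theorems~\ref{thm-main} and~\ref{thm-conf} and Corollary~\ref{cor} are proved in Section~\ref{S-main}, and Theorem~\ref{thm-teich} in Section~\ref{S-teich}.

\section{Preliminary results}\label{S-prel}

We recall some known facts, which are collected in \cite[Sections 2 and 3]{Z2}. If $\Omega\in\X_d$, then $(\Omega,K_\Omega)$ is a proper geodesic space. For $x\in\Omega$ and $\xi\neq0$, let $r_\Omega(x;\xi)$ be the largest $r$ such that $x+\zeta\xi\in\Omega$ for all $|\zeta|<r$. Then
\begin{equation}\label{eq-graham}
\frac1{2r_\Omega(x;\xi)}\leq k_\Omega(x;\xi)\leq\frac1{r_\Omega(x;\xi)} .
\end{equation}

\begin{theorem}[{\cite{Fr2}, \cite[Theorem 4.1]{Z1}}]\label{thm-frankel}
Let $x_j\in\Omega_j\in\X_d$. After passing to a subsequence, there are complex affine automorphisms $A_j$ of $\C^d$, with $A_j(x_j)=0$, such that $A_j\Omega_j$ converges in the local Hausdorff topology to some $\Omega'\in\X_d$ containing $0$. Every compact subset of $\Omega'$ lies in $A_j\Omega_j$ for large $j$, and $K_{A_j\Omega_j}\to K_{\Omega'}$ uniformly on compact sets.
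\end{theorem}

If all the $\Omega_j$ are equal to $\Omega$, we call $\Omega'$ a \emph{limit of $\Omega$ along $(x_j)$}. By convexity, $r_{A_j\Omega_j}\to r_{\Omega'}$ uniformly on compact subsets of $\Omega'\times(\C^d\setminus\{0\})$. Since Kobayashi balls are connected, the balls of $A_j\Omega_j$ with center $0$ and fixed radius eventually lie in a fixed compact subset of $\Omega'$.

Theorem~\ref{thm-frankel} gives two uniform statements. First, the cardinality of a $1$-separated subset of a Kobayashi ball of radius $R$ is bounded in terms of $R$ and $d$. Second, there is $c_d>0$ such that every Kobayashi ball of radius $1/2$ contains, in suitable complex affine coordinates, a Euclidean ball of radius $c_d$ on which $k_\Omega(\cdot\,;\xi)\geq c_d|\xi|$.

We shall also use the following result.

\begin{theorem}[\cite{BGZ}]\label{thm-bgz}
If $\Omega\in\X_d$ is Gromov hyperbolic, the identity extends to a homeomorphism from the end compactification of $\overline\Omega$ onto the Gromov compactification of $\Omega$. In particular, $\partial\Omega$ is an open subset of $\partial_G\Omega$.
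\end{theorem}

Fix a nonprincipal ultrafilter $\mathcal U$ on $\mathbb N$.

\begin{lemma}\label{lem-limit}
Let $X$ be a proper metric space, let $\Omega\in\X_d$, and let $\Phi:\Omega\to X$ be an $L$-quasi-isometry. Let $x_j\in\Omega$, and let $g_j$ be isometries of $X$ such that $g_j\Phi(x_j)$ is bounded. If $\Omega'=\lim A_j\Omega$ is a limit along $(x_j)$, then
\[
\Phi'(x):=\lim_{\mathcal U}g_j\Phi(A_j^{-1}x)
\]
defines a $2L$-quasi-isometry $\Omega'\to X$. In particular, if $X$ has cocompact isometry group, all limits of $\Omega$ are quasi-isometric to $X$.
\end{lemma}

\begin{proof}
By convergence of the distances, the sequence defining $\Phi'(x)$ is bounded, and $\Phi'$ satisfies the same two inequalities as $\Phi$. Given $y\in X$, choose $y_j\in\Omega$ with $\dist(g_j\Phi(y_j),y)\leq L$. Then $K_\Omega(x_j,y_j)$ is bounded, so $y'=\lim_{\mathcal U}A_jy_j$ belongs to $\Omega'$. Since $\lim_{\mathcal U}K_\Omega(A_j^{-1}y',y_j)=0$, we have $\dist(\Phi'(y'),y)\leq2L$.
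\end{proof}

\begin{definition}
A vector $e\neq0$ is \emph{vertical} for $\Omega\in\X_d$ if $\Omega+\zeta e\subset\Omega$ whenever $\Im\zeta\geq0$. The associated \emph{height} is
\[
\delta_e(x):=\sup\{t>0: x-ite\in\Omega\}\in(0,\infty).
\]
\end{definition}

The translations by $\R e$ are then automorphisms of $\Omega$, and $r_\Omega(x;e)=\delta_e(x)$. In coordinates $(z,w)\in\C^{d-1}\times\C$ in which $e=(0,1)$, we have
\begin{equation}\label{eq-graph}
\Omega=\{(z,w):z\in D,\ \Im w>\varphi(z)\},\qquad \delta_e=\Im w-\varphi(z),
\end{equation}
where $\varphi$ is a convex function on a convex domain $D$.

\begin{lemma}\label{lem-vert}
Let $e,e'$ be vertical for $\Omega\in\X_d$. For $x,y\in\Omega$, $s\in\R$ and $t>0$:
\begin{enumerate}
\item $K_\Omega(x,x+se)=\operatorname{arsinh}\dfrac{|s|}{2\delta_e(x)}$ and $K_\Omega(x,x+ite)=\dfrac12\log\Big(1+\dfrac t{\delta_e(x)}\Big)$;
\item $\delta_e(y)\leq \exp(2K_\Omega(x,y))\,\delta_e(x)$;
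\item $e+te'$ is vertical, and $\delta_{e+te'}\leq\delta_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=x-i\delta_e(x)e\in\partial\Omega$. A supporting hyperplane gives a complex affine function $\ell$ with $\ell(p)=0$ and $\Im\ell>0$ on $\Omega$. Since $p+\zeta e\in\Omega$ for $\Im\zeta>0$, we can multiply $\ell$ by a positive constant so that $\ell(p+\zeta e)=\zeta$. Hence $\zeta\mapsto p+\zeta e$ is an isometric embedding of the upper half-plane, which gives (1). Moreover $\Im\ell(y)\geq\delta_e(y)$ and $\Im\ell(x)=\delta_e(x)$, which gives (2).

The vector $e+te'$ is nonzero because $\Omega$ contains no complex line, so it is vertical. If $x-ia(e+te')\in\Omega$ with $a>0$, adding $iate'$ shows that $x-iae\in\Omega$. This is (3).
\end{proof}

\begin{lemma}\label{lem-blow}
Let $\Omega'=\lim A_j\Omega$ be a limit along $(x_j)$. Assume that the planar domains $\{\zeta:x_j+\zeta\xi_j\in\Omega\}$ converge to $\{\Im\zeta>-1\}$. Then a subsequence of $dA_j(\xi_j)$ converges to a vertical vector $e'$ for $\Omega'$, with $\delta_{e'}(0)=1$. In particular, every $\Omega\in\X_d$ has a limit with a vertical vector.
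\end{lemma}

\begin{proof}
We have $r_{A_j\Omega}(0;dA_j(\xi_j))\to1$. So a subsequence of $dA_j(\xi_j)$ converges to some $e'\neq0$ with $r_{\Omega'}(0;e')=1$. The closure of $\Omega'$ contains the ray $\R_+\zeta e'$ whenever $\Im\zeta\geq0$. By convexity, $e'$ is vertical.

For the last statement, intersect $\Omega$ with a complex line which meets it. The resulting planar convex domain has a boundary point with a unique supporting line, and we let $x_j$ tend to this point along the inner normal.
\end{proof}

If $e$ is vertical for $\Omega$, the lemma applies to any sequence $(x_j)$, with $\xi_j=\delta_e(x_j)e$. We then say that $e'$ is \emph{inherited} from $e$.

The next estimate rests on the Hardy inequality for potentials with bounded gradient, an idea which goes back to \cite{DF, Gr}.

\begin{lemma}\label{lem-count}
Let $\Omega\in\X_d$ and let $B\subset\C^d$ be bounded. There is $C>0$ such that, for $0<t<1$, every subset of $\{x\in\Omega\cap B:d_{Eucl}(x,\partial\Omega)\geq t\}$ which is $1$-separated for $K_\Omega$ has at most $Ct^{-d}$ points.
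\end{lemma}

\begin{proof}
Intersecting $\Omega$ with a large ball does not decrease the Kobayashi distance, so we may assume that $\Omega$ is bounded. By \cite[Theorems 2.5.1 and 2.1.1]{NN}, there are $\nu>0$ and a smooth convex function $\psi$ on $\Omega$ (the universal barrier) such that $d\psi(v)^2\leq\nu\nabla^2\psi(v,v)$, and such that $\nabla^2\psi_x(v,v)<1$ implies $x+v\in\Omega$. Put $\omega=i\partial\bar\partial\psi$. The first property gives $i\partial\psi\wedge\bar\partial\psi\leq\nu\omega$. The second one and \eqref{eq-graham} give
\[
k_\Omega(x;\xi)^2\leq\nabla^2\psi_x(\xi,\xi)+\nabla^2\psi_x(i\xi,i\xi)=4\sum\psi_{a\bar b}(x)\xi_a\bar\xi_b .
\]
Hence the $\omega^d$-volume of Kobayashi balls of radius $1/2$ has a uniform positive lower bound. The open balls of radius $1/2$ centered at the given points are disjoint. By the argument for Lemma~\ref{lem-vert}(2), they stay at Euclidean distance at least $t/3$ from $\partial\Omega$.

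Let $\varepsilon=t/(3d+6)$. By mollifying the signed distance to $\partial\Omega$, taken negative in $\Omega$, we obtain a smooth convex $1$-Lipschitz function $\rho$ on $\C^d$ which is within $\varepsilon/2$ of it. The sets $U_j=\{\rho\leq-j\varepsilon\}$, $j\geq1$, are compact in $\Omega$, and our balls lie in $U_{d+1}$.

For $1\leq j\leq d$, let $S=\omega^{j-1}\wedge(i\partial\bar\partial\rho)^{d-j}$ and $\chi=\min\{\max\{-\rho-j\varepsilon,0\},\varepsilon\}$. By Stokes' formula and the Cauchy--Schwarz inequality,
\[
\int\chi^2\omega\wedge S=-2\int\chi\, i\partial\chi\wedge\bar\partial\psi\wedge S
\leq2\Big(\nu\int\chi^2\omega\wedge S\Big)^{\frac12}\Big(\int i\partial\chi\wedge\bar\partial\chi\wedge S\Big)^{\frac12}.
\]
Also,
\[
\int i\partial\chi\wedge\bar\partial\chi\wedge S=-\int i\partial\chi\wedge\bar\partial\rho\wedge S=\int\chi\, i\partial\bar\partial\rho\wedge S .
\]
Therefore $\int_{U_{j+1}}\omega\wedge S\leq(4\nu/\varepsilon)\int_{U_j}i\partial\bar\partial\rho\wedge S$. Applying this for $j=d,\dots,1$, we find
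\[
\int_{U_{d+1}}\omega^d\leq(4\nu/\varepsilon)^d\int_\Omega(i\partial\bar\partial\rho)^d .
\]
The last integral is bounded independently of $t$ by the Chern--Levine--Nirenberg inequality.
\end{proof}

\begin{remark}\label{rem-count}
Let $\Omega$ be as in \eqref{eq-graph}, and let $P$ be a compact subset of the graph $\{\Im w=\varphi(z)\}$. Since $\varphi$ is locally Lipschitz, every $1$-separated subset of $P+ite$, $0<t<1$, has at most $Ct^{-d}$ points.
\end{remark}

\section{Proof of the main results}\label{S-main}

\subsection{Proof of Theorem~\ref{thm-conf}}

By Lemmas~\ref{lem-limit} and~\ref{lem-blow}, we may assume that $\Omega$ has the form \eqref{eq-graph}, with $\{|z|\leq2\}\subset D$. The domain is Gromov hyperbolic, and a quasi-isometry induces a quasisymmetric homeomorphism of Gromov boundaries \cite{BS}. So let $\varrho$ be a metric on $\partial_G\Omega$ which is quasisymmetrically equivalent to a visual metric and is Ahlfors $Q$-regular, with measure $\mu$. We must show that $Q\geq2d$. Put $m=2d-2$. By Theorem~\ref{thm-bgz}, $Q\geq2d-1>m$.

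We write $[z,s]$ for the boundary point $(z,s+i\varphi(z))$, and $p^t=p+ite$. Let
\[
B=\{|z|\leq1\},\quad P=\{[z,s]:|z|\leq2,\ |s|\leq5\},\quad P_0=\{[z,s]:z\in B,\ |s|\leq3\}.
\]
Below, $t>0$ is small, and the constants $C$ do not depend on $t$.

\smallskip
\noindent{\bf Step 1. Cells in the boundary.}
By Lemma~\ref{lem-vert}(1), the curves $\tau\mapsto p^{\exp(-2\tau)}$, $p\in P$, are geodesic rays which start in a fixed compact set and converge to $p$. Let $(p|q)$ be the Gromov product with respect to a fixed base point. By hyperbolicity there is $R\geq1$ such that, for $p,q\in P$,
\begin{equation}\label{eq-gp}
(p|q)\geq\tfrac12\log\tfrac1t\ \Longrightarrow\ K_\Omega(p^t,q^t)\leq R\ \Longrightarrow\ (p|q)\geq\tfrac12\log\tfrac1t-C .
\end{equation}
For $p\in P_0$, let $E_t(p)$ be the set of the points $q=[z,s]$ with $K_\Omega(p^t,q^t)\leq R$. Sequences at bounded distance have the same limit in the Gromov boundary. Hence, by Theorem~\ref{thm-bgz}, the Euclidean diameter of $E_t(p)$ tends to $0$ with $t$, uniformly in $p\in P_0$. In particular $E_t(p)\subset P$. Small visual balls centered in $P_0$ also lie in $P$.

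Thus \eqref{eq-gp} shows that $E_t(p)$ lies between two visual balls centered at $p$ whose radii have bounded ratio. By quasisymmetry, $\varrho(p,q)\leq C\varrho(p,q')$ for $q\in E_t(p)$ and $q'\notin E_t(p)$. So $E_t(p)$ contains the open $\varrho$-ball with center $p$ and radius $\varrho(p,q)/C$, and
\begin{equation}\label{eq-cell}
\varrho(p,q)\leq C\mu(E_t(p))^{1/Q},\qquad q\in E_t(p).
\end{equation}

\smallskip
\noindent{\bf Step 2. Counting the orbits.}
For $z\in B$, consider the line $\Lambda_z=\{[z,s]^t:s\in\R\}$, which is an orbit of the translations by $\R e$. Choose a maximal family $z_1,\dots,z_N\in B$ for which the lines $\Lambda_{z_j}$ have mutual distance at least $1$. By Lemma~\ref{lem-vert}(1), the points $[z_j,3kt]^t$, with $k$ an integer and $0\leq3kt\leq1$, are $1$-separated. Remark~\ref{rem-count} gives
\begin{equation}\label{eq-N}
N\leq Ct^{1-d}.
\end{equation}
A Kobayashi ball of radius $R$ meets a bounded number of the lines $\Lambda_{z_j}$. By Lemma~\ref{lem-vert}(1), it meets each of them in a set of parameters $s$ of diameter at most $Ct$. By Fubini's theorem,
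\begin{equation}\label{eq-overlap}
\sum_{j=1}^N\int_{-3}^3\mu(E_t([z_j,s]))\,ds\leq Ct .
\end{equation}

\smallskip
\noindent{\bf Step 3. Averaging.}
Lipschitz functions are uniformly dense among the continuous functions on the compact metric space $(P,\varrho)$. Choose, independently of $t$, a $\varrho$-Lipschitz map $F:P\to\C^{d-1}$ with $|F([z,s])-z|\leq1/2$. Choose also a $\varrho$-Lipschitz function $\chi:P\to[0,1]$ which equals $1$ for $0\leq s\leq1$ and vanishes for $|s|\geq2$. For $z\in B$, set
\[
\widetilde F(z)=\frac{\int_\R(\chi F)([z,s])\,ds}{\int_\R\chi([z,s])\,ds},
\]
where the integrands are extended by zero. This map is continuous and $|\widetilde F(z)-z|\leq1/2$. By Brouwer's fixed point theorem, $\widetilde F(B)$ contains the ball of radius $1/2$ centered at $0$.

Let $z\in B$. By maximality, there are $j$ and $\sigma\in\R$ with $K_\Omega([z,\sigma]^t,[z_j,0]^t)<1$. Step 1 gives $|\sigma|\leq1$. By translation invariance, $[z,s+\sigma]\in E_t([z_j,s])$ for $|s|\leq3$. The two integrals defining $\widetilde F(z)$ do not change if $s$ is replaced by $s+\sigma$, and the denominator is at least $1$. Hence \eqref{eq-cell} yields
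\[
|\widetilde F(z)-\widetilde F(z_j)|\leq a_j:=C\int_{-3}^3\mu(E_t([z_j,s]))^{1/Q}\,ds .
\]
So a ball of radius $1/2$ in $\R^m$ is covered by balls of radii $a_1,\dots,a_N$. By H\"older's inequality and \eqref{eq-overlap}, $\sum a_j^Q\leq Ct$. Comparing volumes and using \eqref{eq-N}, we obtain
\[
2^{-m}\leq\sum a_j^m\leq N^{1-m/Q}\Big(\sum a_j^Q\Big)^{m/Q}\leq Ct^{(d-1)(2d/Q-1)} .
\]
Since $d\geq2$ and $t$ is arbitrarily small, $Q\geq2d$. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

Let $X=G/G_o$ be an irreducible symmetric space of noncompact type, where $G$ is the identity component of the isometry group and $G_o$ is the stabilizer of a point $o$. The Lie algebra $\g$ of $G$ is simple. We use the standard structure theory, for which we refer to \cite{He}. Let $G=G_oAN$ be an Iwasawa decomposition, with Lie algebras $\mathfrak a$ and $\mathfrak n$. Let
\[
\g=\g_0\oplus\bigoplus_\lambda\g_\lambda,\qquad \g_0=\mathfrak m\oplus\mathfrak a,
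\]
be the restricted root decomposition, and let $\alpha$ be the highest root. Fix an $\Ad(G_o)$-invariant Euclidean norm on $\g$, and put $|u|_{g\cdot o}=|\Ad(g^{-1})u|$.

The group $AN$ acts on $\g_\alpha$ by positive scalars. Hence $\mathcal M:=\Ad(G)\g_\alpha=\Ad(G_o)\g_\alpha$ is a closed cone, and
\begin{equation}\label{eq-conformal}
|v|_y/|u|_y\ \text{ does not depend on }y\in X,\quad\text{for }u,v\in\g_\alpha\setminus\{0\}.
\end{equation}

We call $X$ \emph{rigid} if it has rank at least two, or is a quaternionic hyperbolic space of quaternionic dimension at least two, or is the Cayley hyperbolic plane. By \cite[Theorem 1.1.3]{KL} and \cite[Th\'eor\`eme 1]{Pa1}, every $L$-quasi-isometry of a rigid $X$ is within distance $R(L)$ of an isometry. In rank one, the uniformity of $R(L)$ follows from the stability of quasi-geodesics.

The only isometry of $X$ with bounded displacement is the identity. Consequently:
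\begin{itemize}
\item[$(*)$] if $h_j$ are isometries and $\limsup_j\dist(h_jy,y)\leq C$ for all $y\in X$, with $C$ independent of $y$, then $h_j$ converges to the identity.
\end{itemize}

\begin{lemma}\label{lem-flow}
Let $X$ be rigid, let $\Omega\in\X_d$, and let $\Phi:\Omega\to X$ be a quasi-isometry. Let $V=\{v\in\C^d:\Omega+\R v=\Omega\}$. There is a unique $\R$-linear map $\iota:V\to\g$ such that
\begin{equation}\label{eq-equiv}
\sup_{x\in\Omega,\,v\in V}\dist\big(\Phi(x+v),\exp(\iota v)\Phi(x)\big)<\infty .
\end{equation}
Its image is abelian. If $e$ is vertical, then $\iota e$ is nilpotent and
\begin{equation}\label{eq-calib}
C^{-1}\leq\delta_e(x)\,|\iota e|_{\Phi(x)}\leq C,\qquad x\in\Omega,
\end{equation}
with $C$ independent of $x$ and of $e$.
\end{lemma}

\begin{proof}
Translations by $V$ are isometries of $\Omega$. By rigidity, there is $R$ such that for every $v\in V$ some isometry $\tau(v)$ satisfies $\dist(\Phi(x+v),\tau(v)\Phi(x))\leq R$ for all $x$. No other isometry satisfies such a bound with any constant, so $\tau$ is a homomorphism. If $v_j\to0$, then $K_\Omega(x,x+v_j)\to0$ for every $x$, and $(*)$ shows that $\tau(v_j)$ tends to the identity. Thus $\tau$ is continuous, and $\tau=\exp\circ\,\iota$ for a linear map $\iota$ with abelian image.

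Let $e$ be vertical and $u=\iota e$. Fix $s\in\R$ and $x\in\Omega$, and choose $g_j\in G$ with $g_j\Phi(x+ije)=o$. By Lemma~\ref{lem-vert}(1) and (2), the displacement of the translation by $se$ tends to $0$ uniformly on balls of fixed radius centered at $x+ije$. By $(*)$, $g_j\exp(su)g_j^{-1}$ tends to the identity. So $\Ad(\exp(su))$ is unipotent for every $s$, and $u$ is nilpotent.

For nilpotent $w\in\g$, the distance $\dist(o,\exp(w)o)$ tends to $0$ with $|w|$. It also tends to infinity with $|w|$, because $\ad w$ is a fixed polynomial in $\Ad(\exp w)$. By Lemma~\ref{lem-vert}(1) and \eqref{eq-equiv}, there is $M>0$, independent of $x$ and $e$, such that $\exp(M\delta_e(x)u)$ moves $\Phi(x)$ by a distance between $1$ and a fixed constant. Conjugating by an element of $G$ which sends $\Phi(x)$ to $o$, we obtain \eqref{eq-calib}.
\end{proof}

\begin{remark}\label{rem-inherit}
Let $\Phi':\Omega'\to X$ be obtained from $\Phi$ by Lemma~\ref{lem-limit}, with $g_j\in G$, and let $\iota'$ be its linear map. If $e'$ is inherited from $e$, then
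\[
\iota'e'=\lim_{\mathcal U}\ \delta_e(x_j)\Ad(g_j)\iota e .
\]
Indeed, the limit exists and is nonzero by \eqref{eq-calib}. Passing to the limit in \eqref{eq-equiv}, with $v=s\delta_e(x_j)e$, shows that it generates the isometries associated with the translations by $se'$. In particular, $\iota e\in\mathcal M$ implies $\iota'e'\in\mathcal M$.
\end{remark}

\begin{lemma}\label{lem-min}
If $X$ is rigid and quasi-isometric to a domain in $\X_d$, then there are $\Omega\in\X_d$, a quasi-isometry $\Phi:\Omega\to X$ and a vertical vector $e$ such that $\iota e\in\g_\alpha$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem-limit} and~\ref{lem-blow} we can start with a domain which has a vertical vector $e$. Since $\g$ is simple, the adjoint orbit of $\iota e$ spans $\g$. So for some $g\in G$ the vector $\Ad(g)\iota e$ has a nonzero component in $\g_\alpha$. Let $H$ belong to the open positive Weyl chamber and put $g_j=\exp(jH)g$. The direction of $\Ad(g_j)\iota e$ converges to a direction in $\g_\alpha$. Choose $x_j$ with $g_j\Phi(x_j)$ bounded, take a limit along $(x_j)$, and apply Remark~\ref{rem-inherit}.
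\end{proof}

In higher rank we need a second vertical vector. The first step below is close to the contraction criterion for hyperbolicity of \cite{WZ}, and the rescaling to a product of half-planes in the second step is in the spirit of \cite{Z1}.

\begin{lemma}\label{lem-two}
Assume that $X$ has rank at least two and is quasi-isometric to a domain in $\X_d$. Then there are $u\in\g_\alpha\setminus\{0\}$, a nilpotent $v\notin\g_\alpha$ with $[u,v]=0$, and $c>0$ such that
\begin{equation}\label{eq-acute}
|\Ad(g)(u+bv)|\geq c\,|\Ad(g)u|\qquad\text{for all } g\in G,\ b\geq0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$, $\Phi$ and $e$ be given by Lemma~\ref{lem-min}.

\smallskip
\noindent{\bf Step 1.} We claim that for every $a>0$ there are $x\in\Omega$ and $\xi\neq0$ with
\begin{equation}\label{eq-noncontr}
k_\Omega(x+ia\delta_e(x)e;\xi)>\tfrac12k_\Omega(x;\xi).
\end{equation}
Suppose that this fails for some $a$. The function $t\mapsto k_\Omega(x+ite;\xi)$ is nonincreasing, and $\delta_e(x+ite)=\delta_e(x)+t$. By iteration,
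\[
k_\Omega(x+ite;\xi)\leq2^{-l}k_\Omega(x;\xi)\qquad\text{if } t\geq(1+a)^l\delta_e(x).
\]
Since the rank is at least two, there is $H\in\mathfrak a\setminus\{0\}$ with $\alpha(H)=0$. The function $|\iota e|_y$ is constant along the geodesic $y=\exp(sH)o$. Choose $y_n\in\Omega$ with $\Phi(y_n)$ at bounded distance from $\exp(nH)o$, and join consecutive points by piecewise smooth curves of bounded Kobayashi length. This gives a curve from $y_0$ to $y_{2^l}$ of length at most $C2^l$. Along it, $C^{-1}\leq\delta_e\leq C$, by \eqref{eq-calib} and Lemma~\ref{lem-vert}(2). Its translate by $ite$, where $t=C(1+a)^l$, has length at most $C$. By Lemma~\ref{lem-vert}(1), it follows that $K_\Omega(y_0,y_{2^l})=O(l)$. But this distance is comparable to $2^l$ for large $l$, a contradiction.

\smallskip
\noindent{\bf Step 2.} Choose $x_j,\xi_j$ satisfying \eqref{eq-noncontr} with $a=j$ and $k_\Omega(x_j;\xi_j)=1$. Let $\Omega_1=\lim A_j\Omega$ be a limit along $(x_j)$, with vertical vector $e_1$ inherited from $e$. We may assume that $dA_j(\xi_j)\to\xi\neq0$. By \eqref{eq-graham} and monotonicity,
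\[
r_{\Omega_1}(ite_1;\xi)\leq2\qquad\text{for all }t\geq0.
\]
In particular, $\xi\notin\C e_1$. As in \eqref{eq-graph}, we can write
\[
\{(\zeta,\eta):\zeta e_1+\eta\xi\in\Omega_1\}=\{\eta\in D_1,\ \Im\zeta>\varphi_1(\eta)\},
\]
where $\varphi_1$ is convex on a convex domain $D_1\subset\C$. The bound on $r_{\Omega_1}$ shows that $D_1\neq\C$.

Using a boundary point of $D_1$ with a unique supporting line, choose $\eta_j\in D_1$ and $b_j\in\C\setminus\{0\}$ such that $(D_1-\eta_j)/b_j$ converges to $\Pi=\{\Im\eta>-1\}$. Choose compact sets $Q_j\subset(D_1-\eta_j)/b_j$ which eventually contain any given compact subset of $\Pi$. Then choose $t_j>0$ with $|\varphi_1|\leq t_j/j$ on $\eta_j+b_jQ_j$. Put $x_j'=it_je_1+\eta_j\xi$. The domains
\[
\{(\zeta,\eta):x_j'+\zeta t_je_1+\eta b_j\xi\in\Omega_1\}
\]
converge to $\Pi\times\Pi$. Let $\Omega_2$ be a limit of $\Omega_1$ along $(x_j')$. By Lemma~\ref{lem-blow}, the vectors $t_je_1$ and $b_j\xi$ give vertical vectors $e_2$ and $e_2'$ for $\Omega_2$. By convergence of the functions $r$,
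\begin{equation}\label{eq-heights}
\delta_{e_2}(ite_2')=1,\qquad\delta_{e_2'}(ite_2')=1+t,\qquad t\geq0 .
\end{equation}
Since $t_j/\delta_{e_1}(x_j')\to1$, the vector $e_2$ is inherited from $e_1$.

\smallskip
\noindent{\bf Step 3.} Lemma~\ref{lem-limit}, applied twice, gives a quasi-isometry $\Omega_2\to X$. Let $\iota_2$ be its linear map, and put $u=\iota_2e_2$ and $v=\iota_2e_2'$. These are commuting nonzero nilpotent elements, and $u\in\mathcal M$ by Remark~\ref{rem-inherit}. After composing the quasi-isometry with an element of $G$, we have $u\in\g_\alpha$. By \eqref{eq-calib} and \eqref{eq-heights}, the ratio $|v|_y/|u|_y$ takes arbitrarily small values. Hence $v\notin\g_\alpha$ by \eqref{eq-conformal}.

Finally, Lemma~\ref{lem-vert}(3) and \eqref{eq-calib} give $|u+bv|_y\geq C^{-2}|u|_y$ for all $b\geq0$ and all $y$ in the image of the quasi-isometry. Every point of $X$ is at bounded distance from this image, and \eqref{eq-acute} follows.
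\end{proof}

The next lemma is purely algebraic.

\begin{lemma}\label{lem-lie}
If there are $u$, $v$ and $c$ as in the conclusion of Lemma~\ref{lem-two}, then $X$ is Hermitian.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of nilpotent $w\in\g$ which commute with $u$ and satisfy \eqref{eq-acute} in place of $v$, with the same $c$. It is closed and stable under multiplication by positive numbers. It is invariant under $\Ad(AN)$, because $AN$ multiplies $u$ by positive scalars. Moreover,
\begin{equation}\label{eq-minus}
-u\notin\mathcal C .
\end{equation}

Fix $H$ in the open positive chamber on which distinct roots take distinct values. Normalizing $\Ad(\exp(-tH))v$ and letting $t\to+\infty$, we see that $\mathcal C$ contains the nonzero component of $v$ of lowest weight. This weight is not $\alpha$, since $v\notin\g_\alpha$. It is not $0$, since $\g_0$ contains no nonzero nilpotent element. So we can choose a root $\gamma\neq\alpha$ and a nonzero $w\in\mathcal C\cap\g_\gamma$, with $\gamma(H)$ as large as possible.

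Recall that a nonzero vector in a root space $\g_\beta$ belongs to an $\mathfrak{sl}_2$-triple whose semisimple element is the coroot of $\beta$. Hence its adjoint action is injective on $\g_\lambda$ if $\langle\lambda,\beta\rangle<0$, and maps $\g_{\lambda-\beta}$ onto $\g_\lambda$ if $\langle\lambda,\beta\rangle>0$. As $[u,w]=0$, we get $\langle\gamma,\alpha\rangle\geq0$. If $\langle\gamma,\alpha\rangle>0$, then $u=[w,Y]$ for some $Y\in\g_{\alpha-\gamma}\subset\mathfrak n$. In this case $\Ad(\exp(tY))w=w-tu\in\mathcal C$ for all $t$, which contradicts \eqref{eq-minus}. Therefore $\gamma$ is orthogonal to $\alpha$.

The centralizer of $\mathfrak n$ in $\g$ is $\g_\alpha$, and $\mathfrak n$ is generated by the simple root spaces. So there are a simple root $\lambda$ and $Y\in\g_\lambda$ with $[Y,w]\neq0$. Let $p\geq1$ be maximal with $(\ad Y)^pw\neq0$. Up to a positive factor, this vector is the leading coefficient of the polynomial $t\mapsto\Ad(\exp(tY))w$, so it belongs to $\mathcal C$. By the choice of $\gamma$,
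\[
\gamma+p\lambda=\alpha .
\]
Here $\lambda\neq\alpha$, because $\gamma$ is nonzero and orthogonal to $\alpha$. Since $\alpha$ has maximal length, the integer $2\langle\lambda,\alpha\rangle/|\alpha|^2=2/p$ is at most $1$. Thus $p=2$, and $4|\lambda|^2=|\alpha|^2+|\gamma|^2\leq2|\alpha|^2$.

We have found a simple root which is strictly shorter than the highest root and is not orthogonal to it. By the list of extended Dynkin diagrams, the restricted root system is of type $C_r$ (including $B_2=C_2$) or $BC_r$.

Suppose that $n_\alpha:=\dim\g_\alpha\geq2$. The subalgebra $\mathfrak h$ generated by $\g_\alpha$ and $\g_{-\alpha}$ is isomorphic to $\mathfrak{so}(n_\alpha+1,1)$. It commutes with $w$, because $\gamma\pm\alpha$ are longer than $\alpha$ and so are not roots. The connected group with Lie algebra $\mathfrak h\cap\mathfrak m\simeq\mathfrak{so}(n_\alpha)$ preserves every root space and is transitive on the rays of $\g_\alpha$. Choose an element $h$ of this group such that $\Ad(h)(\ad Y)^2w$ is a negative multiple of $u$, and put $Y'=\Ad(h)Y\in\g_\lambda$. Then $(\ad Y')^2w$ is a negative multiple of $u$, and $(\ad Y')^3w=0$. Taking leading coefficients as before, we obtain $-u\in\mathcal C$, a contradiction.

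So the restricted root system is of type $C_r$ or $BC_r$, and its longest roots have multiplicity one. By the classification \cite[Chapter X]{He}, $\g$ is one of
\[
\mathfrak{sp}(2r,\R),\quad\mathfrak{su}(p,q),\quad\mathfrak{so}^*(2n),\quad\mathfrak{so}(2,n),\quad\mathfrak e_{6(-14)},\quad\mathfrak e_{7(-25)} .
\]
These are the Hermitian simple Lie algebras.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $X$ is Hermitian, its Harish-Chandra realization is a bounded convex domain. The Kobayashi metric and the symmetric metric are invariant under the same transitive group, so they are bi-Lipschitz equivalent.

Conversely, assume (1). If $X$ has rank at least two, it is Hermitian by Lemmas~\ref{lem-two} and~\ref{lem-lie}. So let $X$ have rank one. Then $\partial_GX$ is a sphere, and $\dim X=2d$ by Theorem~\ref{thm-bgz}. Complex hyperbolic spaces are Hermitian, and two cases remain.

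\smallskip
\noindent{\bf Case I. $X$ is a real hyperbolic space.} The round sphere $\partial_GX$ is Ahlfors $(2d-1)$-regular. Theorem~\ref{thm-conf} gives $d=1$. So $X$ is the hyperbolic plane, which is Hermitian.

\smallskip
\noindent{\bf Case II. $X$ is rigid.} We show that this case cannot occur. Here $\mathfrak n=\g_{\alpha/2}\oplus\g_\alpha$, and $\dim\g_\alpha$ is $3$ or $7$. For $h>0$, let $a_h\in A$ act on these two summands by $h$ and $h^2$. Conjugation by $a_h$ multiplies the left invariant Carnot--Carath\'eodory distance $d_N$ of $N$ by $h$. Balls of radius $h$ therefore have Haar measure proportional to $h^Q$, where
\[
Q=\dim\g_{\alpha/2}+2\dim\g_\alpha=2d-1+\dim\g_\alpha\geq2d+2 .
\]
Write the points of $X$ as $na_ho$. Letting $h\to0$ identifies $N$ with $\partial_GX$ minus a point. By homogeneity,
\begin{equation}\label{eq-horo}
\dist(na_ho,n'a_{h'}o)\leq R\quad\Longrightarrow\quad d_N(n,n')\leq C_Rh .
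\end{equation}

Take $\Omega$, $\Phi$ and $e$ as in Lemma~\ref{lem-min}, and write $\Omega$ in the form \eqref{eq-graph}. Let $P$ be a compact subset of the graph $\{\Im w=\varphi(z)\}$ with nonempty relative interior. For $p\in P$, write $\Phi(p+ite)=n_t(p)\,a_{h_t(p)}\,o$. Since $|\iota e|_{na_ho}=h^{-2}|\iota e|$, estimate \eqref{eq-calib} says that $h_t(p)$ is uniformly comparable to $\sqrt t$. The points $p+ite$ and $p+ite/2$ are at distance $\frac12\log2$. Summing \eqref{eq-horo} over dyadic heights, we find that $n_t(p)$ has a limit $n(p)$ as $t\to0$, and
\[
d_N(n_t(p),n(p))\leq C\sqrt t .
\]
The map $p\mapsto n(p)$ is the restriction of the homeomorphism $\partial_G\Omega\to\partial_GX$ induced by $\Phi$. By Theorem~\ref{thm-bgz}, $n(P)$ has nonempty interior.

By Remark~\ref{rem-count}, $P+ite$ is covered by at most $Ct^{-d}$ Kobayashi balls of radius $1$. By \eqref{eq-horo} and the last estimate, $n(P)$ is then covered by at most $Ct^{-d}$ balls of radius $C\sqrt t$. So its Haar measure is at most $Ct^{Q/2-d}\leq Ct$ for all small $t$, a contradiction.
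\end{proof}

\subsection{Proof of Corollary~\ref{cor}}
A cocompact lattice is quasi-isometric to its symmetric space, so (1) is a restatement of Theorem~\ref{thm-main}.

For (2), suppose that the universal cover $X$ of $M$ is quasi-isometric to a domain in $\X_d$. Its boundary is a sphere of dimension $n-1$, so $n=2d$ by Theorem~\ref{thm-bgz}, and $d\geq2$. The space $X$ is CAT$(-1)$. By \cite{Bo}, it has a visual metric which is Ahlfors regular of dimension equal to the volume entropy of $X$. By volume comparison, this entropy is at most $(n-1)b<2d$. This contradicts Theorem~\ref{thm-conf}. \qed

\section{Teichm\"uller spaces and convex domains with $C^1$ boundary}\label{S-teich}

For a metric space $X$, let $\mathrm{QI}(X)$ be the group of its self quasi-isometries, two of them being identified when they are at finite distance. Quasi-isometric spaces have isomorphic groups.

\begin{lemma}\label{lem-QI}
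If $\Omega\in\X_d$ has a vertical vector, then $\mathrm{QI}(\Omega)$ is uncountable.
\end{lemma}

\begin{proof}
Let $e$ be vertical. Since $\inf_\Omega\delta_e=0$, Lemma~\ref{lem-vert}(1) shows that the translation by $se$ has unbounded displacement for every $s\neq0$. So these translations embed $\R$ in $\mathrm{QI}(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-teich}]
Let $\mathcal T=\mathcal T_{g,p}$. By \cite[Theorem 1.1]{EMR}, proved independently in \cite{Bow}, every quasi-isometry of $\mathcal T$ is at finite distance from an isometry. By Royden's theorem, the isometry group agrees with the mapping class group up to finite index and finite kernel. Hence $\mathrm{QI}(\mathcal T)$ is countable.

Suppose that $\Phi:\Omega\to\mathcal T$ is a quasi-isometry, where $\Omega$ is bounded and convex with $C^1$ boundary. Fix $o\in\mathcal T$ and mapping classes $g_j$ such that $g_j^{-1}o$ leaves every compact set. Choose $x_j\in\Omega$ with $g_j\Phi(x_j)$ bounded. Then $x_j$ tends to $\partial\Omega$. Let $p_j\in\partial\Omega$ be a point closest to $x_j$, and define $\xi_j$ by $i\xi_j=x_j-p_j$. The unit normal of $\partial\Omega$ is uniformly continuous, so the domains $\{\zeta:x_j+\zeta\xi_j\in\Omega\}$ converge to $\{\Im\zeta>-1\}$.

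By Lemmas~\ref{lem-limit} and~\ref{lem-blow}, a limit of $\Omega$ along $(x_j)$ is quasi-isometric to $\mathcal T$ and has a vertical vector. By Lemma~\ref{lem-QI}, $\mathrm{QI}(\mathcal T)$ is then uncountable, a contradiction.
\end{proof}

\begin{remark}
If $X$ has cocompact isometry group, the sequence $(x_j)$ can be chosen freely and no regularity is needed. Thus a finitely generated group $\Gamma$ with countable $\mathrm{QI}(\Gamma)$ is not quasi-isometric to any domain in $\X_d$.
\end{remark}

\end{document}
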